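\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,8.4in},centering]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Eigenfunction Tails and the Yeung--Oono Conjecture for\\
Random Operators with Subexponential Hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

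\begin{document}
\maketitle
\begin{center}
\begin{minipage}{5in}
\footnotesize \textbf{Abstract:}
Yeung and Oono conjectured in 1987 that, in a disordered chain whose hopping $t(x)$ decays faster than $1/|x|$ but more slowly than any exponential, the eigenfunctions decay at the same rate as the hopping, whatever the disorder. We prove this for regular hopping, such as $|x|^{-s}$ with $s>1$, $e^{-\log^2|x|}$, $e^{-\sqrt{|x|}}$ and $e^{-|x|/\log|x|}$, and for every bounded, compactly supported single-site density. For each eigenfunction $\psi$, the ratio $\psi(x)/t(x)$ has a limiting distribution with no mass at zero or at infinity. This distribution has unbounded support, so the pointwise bound $|\psi|\le C|t|$ is false. When the hopping decays faster than every power, we also find the exact asymptotics of the fractional moments of the Green function at every energy, and we prove dynamical localization on the whole spectrum with the sharp rate.

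\vspace{2ex}
\textbf{MSC 2020 subject classifications:} Primary 47B80. Secondary 82B44, 60H25.

\vspace{2ex}
\textbf{Keywords:} long-range Anderson model, fractional Laplacian, eigenfunction decay, fractional moments, subexponential kernels, dynamical localization.
\end{minipage}
\end{center}

\section{Introduction}

The object of this article is the random operator $H=T+V$ on $\ell^2(\Z)$ given by
\begin{equation}\label{E:H}
(H\psi)(x)=\sum_{y\in\Z}t(x-y)\psi(y)+V_x\psi(x),\qquad x\in\Z,
\end{equation}
where the \emph{hopping} $t$ is real, even and summable, and the $V_x$ are independent with a common bounded density $\rho$ of compact support. The support may be arbitrarily small. The discrete fractional Laplacian of order $a\in\;]0,2[$, for which $|t(x)|\asymp|x|^{-1-a}$, is one example of $T$. General background can be found in \cite{AW}.

For nearest-neighbour hopping, the eigenfunctions decay exponentially, at a rate which depends on the disorder and on the energy. On the basis of simulations with $t(x)=e^{-\sqrt{|x|}}$, Yeung and Oono \cite{YO} predicted a different picture for long-range hopping. In the formulation of \cite[Section 1]{SWY}, their conjecture reads as follows: \emph{if $t$ decays faster than $1/|x|$ and more slowly than any exponential, then the eigenstates are localized and decay at the same rate as $t$, independently of the disorder.}

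At large disorder, Aizenman and Molchanov \cite{AM} proved localization for long-range hopping in every dimension. For the fractional Laplacian, Disertori, Maturana Escobar and Rojas-Molina \cite{DMR} bounded the $\theta$-th moment of the Green function by $C|t(x)|^\theta$, again at large disorder. Shi, Wen and Yan \cite{SWY} gave a partial answer to the conjecture: for hopping $e^{-\gamma\log^\beta|x|}$ and large disorder, the eigenfunctions obey an upper bound of the same form, with a smaller constant than $\gamma$. Without large disorder, Jak\v{s}i\'c and Molchanov \cite{JM} obtained pure point spectrum for a class of models with $t(x)=O(|x|^{-s})$, $s>8$. The closest work is that of Jiang and Shi \cite{JS1}, who prove pure point spectrum and a weighted upper bound on the eigenfunctions for power-law hopping with $s>3/2$ at every disorder; see also \cite{JS2}. To our knowledge, no matching lower bound was available, even at large disorder, and the upper bound at the conjectured rate was open at weak disorder for the example of \cite{YO}.

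Our subject is the rate of decay rather than the spectral type. We assume that $t$ decays regularly, in the sense of Definition \ref{D:Types}. Theorem \ref{T:Tails} shows that, almost surely, every eigenfunction satisfies
\begin{equation}\label{E:YO}
\lim_{M\to\infty}\liminf_{N\to\infty}\frac1{2N}\,\#\left\{|x|\le N:\ M^{-1}|t(x)|\le|\psi(x)|\le M|t(x)|\right\}=1,
\end{equation}
and that $|\psi(x)|\le|x|^{1+o(1)}|t(x)|$ at all distant sites. Exceptional sites cannot be avoided, because $\psi/t$ is always unbounded. Behind \eqref{E:YO} is the formula
\begin{equation}\label{E:OneJump}
G(x,0)\approx-m_0\,t(x)\,m_x,\qquad m_x=\sum_yG(y,x),
\end{equation}
for the Green function. The disorder and the energy enter only through the stationary sequence $(m_x)$, and we prove that this sequence does not vanish.

Our moment bound has a parallel in the work of Chen and Dalang \cite{CD} on the fractional stochastic heat equation. They bound moments by a series $\calK$ of convolution powers of a heavy-tailed kernel, and then compare the whole series, from above and from below, with a single kernel \cite[Propositions 3.2 and 3.3]{CD}. Their lower bound on the solution uses an inequality which bounds the kernel at a sum of two points from below by a product \cite[Lemma 5.4]{CD}. The far field therefore inherits a heavy tail, whatever the strength of the noise. Here second moments are replaced by fractional moments of $G$, and \eqref{E:Prod} plays the part of the product inequality.

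Two difficulties are absent from \cite{CD}. The natural series diverges at weak disorder, and its terms have no sign, so that a lower bound cannot be obtained by discarding terms. We overcome the first with rare stretches of potential which reflect waves. Such barriers go back to Simon and Spencer \cite{SS}, and related constructions appear in \cite{JM,JS1,AQ}. They feed a finite-volume criterion in the spirit of \cite{ASFH} or, for power laws, an induction on scales in the spirit of \cite{FS}. The second difficulty is resolved by \eqref{E:OneJump} and a zero--one law. The principle that one long jump produces the tail is classical in probability \cite{CNW}. It is known for bound states of deterministic nonlocal operators \cite{CMS,KL}, and it is used heuristically for random ones in \cite{NKK}.

Section \ref{S:Pre} fixes the hypotheses and lists the results that we quote. Section \ref{S:Main} states the estimates on the Green function (Theorem \ref{T:Green}) and on the kernel $\calK$, followed by their consequences for eigenfunctions (Theorem \ref{T:Tails}) and for the dynamics (Theorem \ref{T:Dyn}). Theorem \ref{T:Green} is proved in Section \ref{S:Green}, and the other two theorems in Section \ref{S:Tails}.

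\section{Preliminaries and notation}\label{S:Pre}

Write $\jb{x}=1+|x|$, and let $\calS$ be the support of the law of $V_0$. Functions on $\Z$ are identified with multiplication operators. We use $\|\cdot\|$ for Hilbert space and operator norms, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $\|\cdot\|_1$ for the $\ell^1$ or $L^1$ norm. Constants $C$ may change from line to line.

We assume that $t(n)\ne0$ for large $n$, and we omit the finitely many zeros when dividing by $t$. Put $g(n)=|t(n)|$ if $t(n)\neq0$, and $g(n)=1$ otherwise.

\begin{definition}\label{D:Types}
The hopping is of \emph{power type} if, for some $s>1$,
\[
|t(n)|=n^{-s+o(1)}\quad\text{and}\quad t(n+1)/t(n)=1+O(1/n)\qquad\text{as }n\to+\infty.
\]
It is of \emph{intermediate type} if $t(n+1)/t(n)\to1$ and, for every $q>0$,
\begin{equation}\label{E:Prod}
g(y)\,g(z)\le C_q\,\big(\jb y\wedge\jb z\big)^{-q}\,g(y+z),\qquad y,z\in\Z.
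\end{equation}
\end{definition}

The hopping $|n|^{-s}$ and the fractional Laplacians are of power type. Suppose next that $t(n)=\pm e^{-\Phi(n)}$ for large $n$, with a fixed sign, where $\Phi$ is concave and increasing, $\Phi(n)=o(n)$ and $(2\Phi(n)-\Phi(2n))/\log n\to\infty$. Then $t$ is of intermediate type, since for $|y|\le|z|$,
\[
\Phi(|y|)+\Phi(|z|)-\Phi(|y+z|)\ge2\Phi(|y|)-\Phi(2|y|).
\]
This covers positive multiples of $\log^\beta n$ ($\beta>1$), of $n^\beta$ ($0<\beta<1$) and of $n/\log n$.

With $z=-y$, \eqref{E:Prod} shows that $g$ decays faster than every power; in this case we set $s=\infty$. For both types and every $\sigma\in\;]1,s[$,
\begin{equation}\label{E:Sigma}
|t(n)|+n\,|t(n+1)-t(n)|\le Cn^{-\sigma},\qquad n\ge1.
\end{equation}
Once $\sigma$ is chosen, we put $\alpha=(\sigma-1)/2>0$.

For finite $D\subset\Z$ and real $E$, let $H_D$ be the compression of $H$ to $\ell^2(D)$, and let $G_D=(H_D-E)^{-1}$, extended by zero. The letter $\Lambda$ always denotes a finite interval. If $H-E$ is injective and its range contains the basis vector $\delta_x$, we write $G\delta_x=G(\cdot,x)$ for the preimage. Then $G(y,x)=G(x,y)$ whenever both are defined. When the limit exists, set
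\[
m_x=m_x(E)=\lim_{j\to\infty}\sum_{|y|<2^j}G(y,x).
\]
Since $G(y,x)\to0$ as $|y|\to\infty$, the centre of the window is irrelevant, and $(m_x)$ is stationary and ergodic. We say that $a_x\to0$ \emph{in density} if $\{x:|a_x|>\epsilon\}$ has density zero in $\Z$ for every $\epsilon>0$.

\begin{definition}\label{D:Reg}
An energy $E$ is \emph{regular} if, almost surely:

(i) $G\delta_x$ and $m_x$ exist for all $x$, and $G(x,0)=O(\jb x^{1+\epsilon}g(x))$ for all $\epsilon>0$;

(ii) $\lim_{k\to\infty}\sum_{|y|<2^k}(H-E)(0,y)\,m_y=1$;

(iii) $G(x,0)/t(x)+m_0m_x\to0$ in density.
\end{definition}

We quote three results, none of which depends on the range of the hopping. Here $0<\theta<1$.

\smallskip\noindent
\textbf{(A)} (\cite{AM}, \cite[Chapter 8]{AW}.) If $V_y$ and $V_z$ are independent with densities bounded by $b$, then the average of $|G_D(y,z)|^\theta$ over these variables alone is at most $C_\theta b^\theta$. The case $y=z$, with one variable, is included.

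\smallskip\noindent
\textbf{(B)} (\cite{SW}.) Let $H'$ be bounded and self-adjoint, and let $\mu_v$ be the spectral measure of $\delta_0$ for $H'+v1_{\{0\}}$. If $Z$ is Lebesgue null, then $\mu_v(Z)=0$ for a.e.\ $v$. If $\delta_0$ is in the range of $H'-E$ for a.e.\ $E$, then $\mu_v$ is pure point for a.e.\ $v$.

\smallskip\noindent
\textbf{(C)} (\cite{Aiz}, \cite[Chapter 7]{AW}.) If the bounded open interval $J$ almost surely contains the spectrum of $H_\Lambda$, then
\[
\E\sup_{\tau\in\R}|e^{-i\tau H_\Lambda}(x,0)|\le C_{\theta,\rho}\int_J\E|G_\Lambda(x,0)|^\theta\,\ud E,\qquad 0,x\in\Lambda.
\]

By (B) with $Z=\{E\}$, a fixed energy is almost surely not an eigenvalue of $H$.

\section{Main results}\label{S:Main}

\subsection{Moments and asymptotics of the Green function}

\begin{theorem}[Green function]\label{T:Green}
(1) If $t$ is of intermediate type, then every energy is regular. For all $\theta\in\;]0,1[$ and bounded $J\subset\R$,
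\begin{equation}\label{E:Mom}
\sup_{E\in J}\ \sup_\Lambda\ \E|G_\Lambda(x,0)|^\theta\le C\,g(x)^\theta,\qquad x\in\Z,
\end{equation}
and for every $E$,
\begin{equation}\label{E:MomLim}
\lim_{|x|\to\infty}|t(x)|^{-\theta}\,\E|G(x,0)|^\theta=\big(\E|m_0|^\theta\big)^2.
\end{equation}
(2) If $t$ is of power type, then Lebesgue almost every energy is regular.\\
(3) At a regular energy, $m_0\ne0$ almost surely. In particular, the limit \eqref{E:MomLim} is positive.
\end{theorem}

\subsection{An estimate on the kernel $\calK$}

We shall dominate the moments in \eqref{E:Mom} by a series
\[
\calK=\sum_{n=0}^\infty\calL^{*n},
\]
where $*$ is convolution on $\Z$. The next statement is our counterpart of \cite[Proposition 3.2]{CD}. It is a variant of a bound from \cite{CNW}.

\begin{proposition}[Upper bound on $\calK$]\label{P:K}
Let $t$ be of intermediate type and $\theta\in\;]0,1[$. If $0\le\calL\le Ag^\theta$ and $\|\calL\|_1<1$, then $\calK\le Cg^\theta$.
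\end{proposition}

\subsection{Eigenfunction tails and dynamical localization}

\begin{theorem}[Eigenfunction tails]\label{T:Tails}
Let $t$ be of power type or of intermediate type. Almost surely, the eigenfunctions of $H$ span $\ell^2(\Z)$, and every real eigenfunction $\psi$, with eigenvalue $E$, has the following properties.\\
(1) $\psi(x)=O(\jb x^{1+\epsilon}g(x))$ for all $\epsilon>0$.\\
(2) The limit $\bar\psi=\lim_j\sum_{|y|<2^j}\psi(y)$ exists and is not zero. As $N\to\infty$, the empirical distribution of the numbers $\psi(x)/t(x)$, $|x|\le N$, converges weakly to the law of $m_0(E)$ dilated by the factor $-\bar\psi$. This law has no atom at $0$, so \eqref{E:YO} holds.\\
(3) $\limsup_{|x|\to\infty}|\psi(x)/t(x)|=+\infty$.
\end{theorem}

\begin{theorem}[Dynamical localization]\label{T:Dyn}
Let $t$ be of intermediate type. There is $c>0$ such that, for all $\theta\in\;]0,1[$ and all large $|x|$,
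\[
c\,|t(x)|\le\E\sup_{\tau\in\R}|e^{-i\tau H}(x,0)|\le C_\theta|t(x)|^\theta.
\]
\end{theorem}

\begin{remark}
For the hopping $e^{-\sqrt{|x|}}$ of \cite{YO}, every eigenfunction satisfies
\[
\limsup_{|x|\to\infty}|x|^{-1/2}\log|\psi(x)|=-1,
\]
and this is a limit along a set of density one. The expectation in Theorem \ref{T:Dyn} equals $e^{-(1+o(1))\sqrt{|x|}}$. Neither rate depends on $\rho$.
\end{remark}

\begin{remark}
We do not prove an analogue of Theorem \ref{T:Dyn} for power type, since our estimates in that case are not uniform in the energy. Singular single-site laws, such as the Bernoulli law, are also outside the scope of the method.
\end{remark}

\section{Proof of Theorem \ref{T:Green}}\label{S:Green}

\subsection{Some technical results}

A \emph{cut} is a point $c\in\Z+\frac12$. Let $\chi_c=1_{\{x>c\}}$ and $T_c=[T,\chi_c]$. Let $h(\xi)=\sum_nt(n)e^{in\xi}$, $\xi\in\TT=\R/2\pi\Z$, be the symbol of $T$.

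\begin{lemma}\label{L:Gamma}
The function $h$ is absolutely continuous. There are a Hilbert space $\mathfrak h$, a contraction $\mathsf J$ on $\mathfrak h$, and operators $\Gamma_c:\ell^2(\Z)\to\mathfrak h$, translates of one another, such that
\[
T_c=\Gamma_c^*\mathsf J\Gamma_c,\qquad\|\Gamma_c\delta_x\|\le C\jb{x-c}^{-\sigma/2}.
\]
In particular, $\|\Gamma_c\|_2\le C$ and $\|\Gamma_c1_{\{|x-c|\ge\ell\}}\|_2\le C\ell^{-\alpha}$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $t_j$ be $t$ times the tent function which equals $1$ at $2^j$ and vanishes outside $]2^{j-1},2^{j+1}[$. Then $t=\sum_jt_j$ on the positive integers. Put $h_j(\xi)=\sum_nt_j(n)e^{in\xi}$. Apply the Cauchy--Schwarz inequality on $|\xi|\le2^{-j}$ and on $|\xi|>2^{-j}$ separately. By \eqref{E:Sigma},
\[
\|h_j\|_1\le C\big(2^{-j/2}\|t_j\|+2^{j/2}\|t_j(\cdot+1)-t_j\|\big)\le C2^{-j\sigma}.
\]
Bernstein's inequality gives $\sum_j\|h_j'\|_1\le\sum_j2^{j+1}\|h_j\|_1<\infty$, which proves the first claim.

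Let $\mathfrak h_0=\bigoplus_jL^2(\TT,|h_j|\,\ud\xi/2\pi)$, let $U$ be multiplication by $h_j/|h_j|$, and let
\[
e_x(j,\xi)=e^{-i\xi(x-c)}\,1_{\{|x-c|\le2^{j+1}\}}.
\]
Then $\|e_x\|^2\le C\jb{x-c}^{-\sigma}$. If $u<c<v$ and $t_j(v-u)\ne0$, then the indicators in $e_u$ and $e_v$ equal $1$. Hence $\langle e_u,Ue_v\rangle=t(v-u)$. Take $\mathfrak h=\mathfrak h_0\oplus\mathfrak h_0$, $\Gamma_c\delta_x=(e_x,0)$ for $x<c$, $\Gamma_c\delta_x=(0,e_x)$ for $x>c$, and $\mathsf J(f_1,f_2)=(Uf_2,-U^*f_1)$.
\end{proof}

For an integer $\ell\ge1$, let $I=I(c,\ell)=\{x:|x-c|<\ell\}$. A \emph{local inverse} on $I$ is a bounded operator $Q$ with $Q(H-E)1_I=1_I$; an example is $G_I$. Set
\[
\Theta(Q)=\|\Gamma_cQ\Gamma_{c-\ell}^*\|+\|\Gamma_cQ\Gamma_{c+\ell}^*\|.
\]
Expanding $G_D[H-E,\chi_c]G_D$ and $Q[H-E,1_I]G_D$, we obtain
\begin{align}
\chi_cG_D-G_D\chi_c&=G_DT_cG_D,\label{E:Cut}\\
1_IG_D&=Q1_I+Q(T_{c-\ell}-T_{c+\ell})G_D\qquad\text{if }I\subset D.\label{E:Loc}
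\end{align}
In the same way, if $G\delta_0$ and $G\delta_x$ exist, and $\chi$ is an indicator with $\chi(0)=0$ and $\chi(x)=1$, then
\begin{equation}\label{E:Wronsk}
G(x,0)=-\langle G\delta_0,[T,\chi]G\delta_x\rangle.
\end{equation}

The next lemma shows that an admissible potential can open a gap at any energy.

\begin{lemma}\label{L:Gap}
For every $E_0\in\R$, there is $W:\Z\to\calS$ such that $T+W-E_0$ is invertible.
\end{lemma}

\begin{proof}
Since $h$ is absolutely continuous, the values which it takes at points where $h'$ vanishes or does not exist form a null set. As $\calS$ has positive measure, it has a Lebesgue density point $v\in\calS$ such that $E_0-v$ is not among these values. Put $h_*=h+v-E_0$ and $F=\{h_*=0\}$. If $F$ is empty, take $W\equiv v$. Otherwise $F$ is compact and discrete, hence finite, and
\begin{equation}\label{E:Fermi}
|h_*(\xi)|\ge c\,\mathrm{dist}(\xi,F).
\end{equation}
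Because $h$ is even, $F=-F$ and $0,\pi\notin F$.

\emph{Step 1: an invertible differential operator.} On $\mathbb C^F$, let $\mathsf D=\mathrm{diag}(h'(k))$ and $u_y=(e^{-iky})_{k\in F}$, $1\le y\le|F|$. We claim that there are real trigonometric polynomials $b_y$ and $\kappa>0$ such that
\begin{equation}\label{E:Dirac}
\mathcal D=-i\mathsf D\frac{\ud}{\ud r}+\sum_yb_y(r)\,u_yu_y^*\quad\text{satisfies}\quad\|\mathcal D\phi\|\ge\kappa\|\phi\|,\quad\phi\in H^1(\R;\mathbb C^F).
\end{equation}

The real space $\mathcal R=\{\phi:\phi(-k)=\overline{\phi(k)}\}$ has complexification $\mathbb C^F$ and is invariant under $i\mathsf D$. It carries the symplectic form $\Omega(\phi,\phi')=\langle i\mathsf D\phi,\phi'\rangle$. By Vandermonde's determinant, the vectors $n_y=(i\mathsf D)^{-1}u_y$ form a basis of $\mathcal R$. The equation $\mathcal D\phi=0$ reads $\ud\phi/\ud r=\sum_yb_yN_y\phi$, where $N_y=\Omega(n_y,\cdot)\,n_y$ on $\mathcal R$.

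Let $\mathfrak g$ be the real Lie algebra generated by the $N_y$. For $e,f\in\mathcal R$, write $e\circ f=\Omega(e,\cdot)f+\Omega(f,\cdot)e$. Then $n_y\circ n_y=2N_y$ and
\[
[N_z,n_x\circ n_y]=\Omega(n_z,n_x)\,n_z\circ n_y+\Omega(n_z,n_y)\,n_x\circ n_z.
\]
Join $y$ and $z$ by an edge when $\Omega(n_y,n_z)\ne0$. The formula with $x=y$ gives $n_y\circ n_z\in\mathfrak g$ for every edge. By induction along paths, $n_x\circ n_z\in\mathfrak g$ whenever $x$ and $z$ are in the same component. The components span mutually $\Omega$-orthogonal subspaces with direct sum $\mathcal R$, so each of these subspaces is symplectic. Choose a symplectic basis in each, and let $(e_i,f_i)$ be the union of these bases. Then $N=\sum_ie_i\circ f_i$ belongs to $\mathfrak g$, and its eigenvalues are $\pm1$.

One-parameter subgroups generate the connected group whose Lie algebra is generated by their generators \cite{JSu}. So $e^N$ is a finite product of matrices $e^{bN_y}$, $b\in\R$. It is therefore the monodromy of $\mathcal D\phi=0$ for some $1$-periodic step functions $b_y$. Approximate these in $L^1$ by real trigonometric polynomials. The monodromy still has no eigenvalue on the unit circle. By Floquet's theorem, $\mathcal D$ then has an inverse with an exponentially decaying kernel, which gives \eqref{E:Dirac}.

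\emph{Step 2: return to the lattice.} For $q$ in the set $F-F\subset\TT$, write $\beta_q(r)=\sum_yb_y(r)e^{-iqy}=\sum_\omega\beta_{q,\omega}e^{i\omega r}$. Define
\[
w_\epsilon(x)=\sum_{q\in F-F}\beta_q(\epsilon x)e^{iqx}.
\]
This is real, and bounded uniformly in $\epsilon$. We show that $A_\epsilon=T+v-E_0+\epsilon w_\epsilon$ satisfies $\|A_\epsilon f\|\ge\frac12\kappa\epsilon\|f\|$ for small $\epsilon$.

Suppose that this fails along a sequence $\epsilon\to0$, for vectors $f(x)=\int_\TT\hat f(\xi)e^{i\xi x}\ud\xi$ with $\|\hat f\|=1$. Then $\|h_*\hat f\|\le C\epsilon$, and \eqref{E:Fermi} gives
\begin{equation}\label{E:Conc}
\|\hat f\,1_{\{\mathrm{dist}(\cdot,F)\ge d\}}\|\le C\epsilon/d,\qquad d>0.
\end{equation}
For $k\in\TT$, let $f_k(p)=\epsilon^{1/2}\hat f(k+\epsilon p)$. Let $\zeta(p)=1\wedge(2-|p|/R)_+$. Define $\phi$ by $\hat\phi_k=\zeta f_k$, $k\in F$. By \eqref{E:Conc}, $\|\hat\phi\|\ge1-C/R$. For $k\in F$,
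\[
\epsilon^{-1}(A_\epsilon f)_k(p)=\epsilon^{-1}h_*(k+\epsilon p)f_k(p)+\sum_{q,\omega}\beta_{q,\omega}f_{k-q}(p-\omega).
\]
Multiply by $\zeta(p)$. On the support of $\zeta$, $\epsilon^{-1}h_*(k+\epsilon p)\to h'(k)p$ uniformly. The terms with $k-q\notin F$ tend to zero in $L^2$, by \eqref{E:Conc}. In the other terms, replacing $\zeta(p)$ by $\zeta(p-\omega)$ costs $C/R$. What remains is $\widehat{\mathcal D\phi}$. Hence $\kappa(1-C/R)\le\kappa/2+C/R$, which is false for large $R$.

Finally, $v$ is a density point of $\calS$, so $\mathrm{dist}(v+\epsilon w_\epsilon(x),\calS)=o(\epsilon)$ uniformly in $x$. For small $\epsilon$, let $W_x$ be a point of $\calS$ nearest to $v+\epsilon w_\epsilon(x)$.
\end{proof}

Given $E_0$, fix such a $W$, and $\gamma>0$ with $\|(T+W-E_0)^{-1}\|\le1/(3\gamma)$. Call a cut $c$ an \emph{$\ell$-mirror} if
\[
|V_x-W_{x-c+1/2}|\le\gamma\qquad\text{for all }x\in I(c,\ell).
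\]
Since $\calS$ is compact, each of these conditions has probability at least some $p_*>0$.

\begin{lemma}\label{L:Mirror}
There are numbers $\vartheta_\ell\to0$ such that, if $|E-E_0|\le\gamma$ and $c$ is an $\ell$-mirror, then there is a local inverse $Q$ on $I(c,\ell)$ with $\|Q\|\le1/\gamma$ and $\Theta(Q)\le\vartheta_\ell$.
\end{lemma}

\begin{proof}
Let $\widetilde V$ equal $V$ on $I(c,\ell)$ and the translate of $W$ elsewhere. Then $Q=(T+\widetilde V-E)^{-1}$ is a local inverse of norm at most $1/\gamma$. Let $\zeta(x)=1\wedge(2-3|x-c|/\ell)_+$. We have
\[
Q=(1-\zeta)Q+Q\zeta+Q[T,\zeta]Q.
\]
Here $\|\Gamma_c(1-\zeta)\|$ and $\|\zeta\Gamma^*_{c\pm\ell}\|$ are $O(\ell^{-\alpha})$, and $\|[T,\zeta]\|\le\sum_n|t(n)|(1\wedge3|n|/\ell)\to0$.
\end{proof}

\begin{lemma}\label{L:Limit}
Let $\nu$ be the product of $\PP$ with a finite measure on the energies. Suppose that, for some $\kappa>0$, the family $\|\jb\cdot^\kappa G_\Lambda\delta_0\|$, indexed by $\Lambda$, is tight under $\nu$. Then $G\delta_x$ exists $\nu$-a.e., and $\|G_{\Lambda_N}\delta_x-G\delta_x\|\to0$ in measure whenever $\Lambda_N\uparrow\Z$.
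\end{lemma}

\begin{proof}
By translation, take $x=0$. Put $f_N=G_{\Lambda_N}\delta_0$. The set $K_M=\{f:\|\jb\cdot^\kappa f\|\le M\}$ is compact in $\ell^2$. By Fatou's lemma, $\nu$-a.e., some $K_M$ contains infinitely many $f_N$. Every limit point solves $(H-E)f=\delta_0$, and $H-E$ is injective $\nu$-a.e. So $G\delta_0$ exists, and the indicator of $\{f_N\in K_M,\ \|f_N-G\delta_0\|>\epsilon\}$ tends to zero a.e. Now use dominated convergence and tightness.
\end{proof}

\subsection{Upper bound on $\calK$ (Proposition \ref{P:K})}

\begin{proof}[Proof of Proposition \ref{P:K}]
Put $f=g^\theta$. By \eqref{E:Prod} with $q=2/\theta$, we have $f*f\le Cf$ and
\[
\sum_{|y|>R,\ |x-y|>R}f(y)f(x-y)\le CR^{-1}f(x).
\]
Let $\calK_N=\sum_{n\le N}\calL^{*n}$ and $b_N=\sup\calK_N/f<\infty$. For $x\ne0$, $\calK_N(x)\le\sum_y\calL(y)\calK_N(x-y)$. Split this sum into $|y|\le R$, $|x-y|\le R$ and the rest. Since $f(x-y)/f(x)\to1$ for fixed $y$, we get for $|x|\ge x_0(R)$,
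\[
\calK_N(x)/f(x)\le(1+R^{-1})\big(b_N\|\calL\|_1+A\|\calK\|_1\big)+CAR^{-1}b_N.
\]
Fix $R$ so that the total coefficient of $b_N$ is less than $1$. For $|x|<x_0(R)$, use $\calK_N(x)\le\|\calK\|_1<\infty$. It follows that $b_N$ is bounded in $N$.
\end{proof}

\subsection{Hopping of intermediate type}

Fix $\theta\in\;]0,1[$ and $E_0$, and let $|E-E_0|\le\gamma$. The following lemma provides both the smallness and the decoupling needed to close a moment inequality.

\begin{lemma}\label{L:Decouple}
There is a bounded sequence $\eta_n\to0$ with the following property. Let $O\subset D$ be finite, and suppose that the integer interval with endpoints $0$ and $u$ lies in $D\setminus O$. Then, for all $v,x\in O$,
\[
\E\big[|G_D(0,u)|^\theta|G_O(v,x)|^\theta\big]\le\eta_{|u|}\,\E|G_O(v,x)|^\theta.
\]
\end{lemma}

\begin{proof}
Put $F=|G_O(v,x)|^\theta$. We may assume $\E F>0$. Let $\widetilde\PP$ have density $F/\E F$ with respect to $\PP$. Under $\widetilde\PP$, the potentials outside $O$ are still i.i.d.\ and independent of those in $O$. With $\theta'=(1+\theta)/2$, (A) gives $\widetilde\E|G_D(0,u)|^{\theta'}\le C$. It is therefore enough to show that $G_D(0,u)\to0$ in $\widetilde\PP$-probability as $|u|\to\infty$, uniformly in all other data. We treat $u>0$, the other case being the same.

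By Cramer's rule, $G_O(v,x)$ is a ratio of two affine functions of any single variable $V_y$. If the coefficients of an affine function $a$ form a unit vector, then $|a|\le C$ on $\calS$ and $\int|a|^{-\theta'}\rho\le C$, whence also $\int|a|^\theta\rho\ge1/C$. Normalizing the numerator and the denominator, we deduce, with $p=\theta'/\theta$,
\begin{equation}\label{E:RevH}
\Big(\int F^p\rho(V_y)\,\ud V_y\Big)^{1/p}\le C\int F\rho(V_y)\,\ud V_y.
\end{equation}
Let $\theta_0=(1-1/p)/2$, and choose $\sigma>2/\theta_0$.

Let $I=I(c,\ell)\subset\;]0,u[$, and let $M_c$ be the event that $c$ is an $\ell$-mirror. Under $\PP(\cdot\,|M_c)$, the potentials are independent with densities at most $\|\rho\|_\infty/p_*$, and those in $O$ have density $\rho$. Apply H\"older's inequality in the variables $V_y,V_z$, then (A) with exponent $1/2$, then \eqref{E:RevH}. This gives
\begin{equation}\label{E:Tilt}
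\widetilde\E\big[|G_D(y,z)|^{\theta_0}\,\big|\,M_c\big]\le C,\qquad y\in D,\ z\in\{0,u\},
\end{equation}
with $C$ independent of $\ell$. On $M_c$, \eqref{E:Loc} and Lemma \ref{L:Mirror} give
\[
\|\Gamma_cG_D\delta_z\|\le\sum_yb_\ell(y)|G_D(y,z)|,\qquad b_\ell(y)=1_{\{y\notin I\}}\|\Gamma_c\delta_y\|+\vartheta_\ell\sum_\pm\|\Gamma_{c\pm\ell}\delta_y\|.
\]
By the choice of $\sigma$, $\sum_yb_\ell(y)^{\theta_0}\to0$ as $\ell\to\infty$. Moreover, $|G_D(0,u)|\le\|\Gamma_cG_D\delta_0\|\,\|\Gamma_cG_D\delta_u\|$ by \eqref{E:Cut}. Given $\epsilon>0$, \eqref{E:Tilt} thus allows us to fix $\ell$ with $\widetilde\PP(|G_D(0,u)|>\epsilon\,|\,M_c)\le\epsilon$.

Place $n$ disjoint intervals $I(c,\ell)$ in $]0,u[$. The number $N$ of mirrors among them is binomial, with parameters $n$ and some $p_\ell>0$. Hence
\[
\widetilde\PP(|G_D(0,u)|>\epsilon)\le\widetilde\PP\Big(N<\frac{np_\ell}2\Big)+\frac2{np_\ell}\widetilde\E\big[N1_{\{|G_D(0,u)|>\epsilon\}}\big]\le\frac4{np_\ell}+2\epsilon.
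\]
We can let $n\to\infty$ with $u$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Green} (1)]
\emph{Step 1: the moment bound.} Given $L$, let $\mathcal F$ be the class of finite sets whose complement is a union of intervals of $2L+1$ sites. It contains all finite intervals, and it is stable under translations and under removal of $[-L,L]$. If $D\in\mathcal F$ contains $0$ and $u$, and $|u|\le L$, then $D$ contains all sites between them. Define
\[
\varphi(x)=\sup\big\{\E|G_D(0,x)|^\theta:\ D\in\mathcal F,\ |E-E_0|\le\gamma\big\},
\]
which is bounded by (A). For $|x|>L$ and $O=D\setminus[-L,L]$, the resolvent identity reads
\[
G_D(0,x)=-\sum_{u\in D\setminus O,\ v\in O}G_D(0,u)\,t(v-u)\,G_O(v,x).
\]
By Lemma \ref{L:Decouple},
\[
\varphi\le C1_{[-L,L]}+\calL*\varphi,\qquad\calL(v)=1_{\{|v|>L\}}\sum_{|u|\le L}\eta_{|u|}\,g(v-u)^\theta.
\]
Since $\sum_n|n|g(n)^\theta<\infty$, dominated convergence gives
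\[
\|\calL\|_1\le2\sum_{j=0}^L\eta_{L-j}\sum_{|n|>j}g(n)^\theta\longrightarrow0\qquad\text{as }L\to\infty.
\]
Fix $L$ with $\|\calL\|_1<1$. Iteration yields $\varphi\le C1_{[-L,L]}*\calK$. By \eqref{E:Prod}, $g(\cdot-u)\le C_Lg$ for $|u|\le L$. So Proposition \ref{P:K} applies and gives $\varphi\le Cg^\theta$. Finitely many energy neighbourhoods cover $J$, and \eqref{E:Mom} follows.

\emph{Step 2: properties (i) and (ii).} Fix $E$. By \eqref{E:Mom}, Lemma \ref{L:Limit} applies with the Dirac mass at $E$. By Fatou's lemma, $\E|G(x,0)|^\theta\le Cg(x)^\theta$ for every $\theta<1$. So $\sum_x\jb x^{-1-\epsilon}|G(x,0)/g(x)|^\theta<\infty$ a.s., which gives (i). The series $\sum_{y,z}(H-E)(0,y)G(y,z)$ converges absolutely, since the sum of the moments of order $1/2$ of its terms is finite. Summing first over $y$ gives $1$, and summing first over $z$ gives (ii).

\emph{Step 3: the single jump.} Let $w=\jb\cdot^4g$ and $N_x=\sup_y|G(y,x)|/w(y-x)$. The sequence $(N_x)$ is stationary and a.s.\ finite. Use \eqref{E:Wronsk} with $\chi$ the indicator of $\{y:|y-x|<|y|\}$:
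\[
\frac{G(x,0)}{t(x)}+m_0m_x=\sum_{u,z}G(u,0)\,G(x-z,x)\,\big(1-r_x(u,z)\big),
\]
where $r_x(u,z)=(\chi(x-z)-\chi(u))\,t(n)/t(x)$ and $n=x-u-z$. For fixed $u$ and $z$, $r_x(u,z)\to1$ as $|x|\to\infty$.

If $|z|,|n|<|u|/10$, then $\chi(u)=\chi(x-z)=1$. If $|u|,|n|<|z|/10$, then $\chi(u)=\chi(x-z)=0$. So when $r_x(u,z)\ne0$, the second largest of $|u|,|z|,|n|$ is at least $(|u|\vee|z|)/10$. Apply \eqref{E:Prod} to the two largest, and then to their sum and the third:
\[
w(u)w(z)|r_x(u,z)|\le C_q\big(\jb u\vee\jb z\big)^{8-q}.
\]
This is summable for $q=12$. By dominated convergence, there are deterministic numbers $\epsilon_x\to0$ such that
\[
|G(x,0)/t(x)+m_0m_x|\le\epsilon_xN_0N_x.
\]
By the ergodic theorem, $\epsilon_xN_x\to0$ in density a.s., which proves (iii).

The right-hand side also tends to zero in probability. The shift is mixing, so $(m_0,m_x)$ converges in law to a pair of independent copies of $m_0$. The bound on moments of order $\theta'>\theta$ gives uniform integrability, and \eqref{E:MomLim} follows.
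\end{proof}

\subsection{Hopping of power type}

Here $\sum_n|n|g(n)^\theta$ may diverge for every $\theta<1$. We therefore keep $T_c$ in factorized form, and we average over the energy instead of the potential. Fix $\sigma<s$ so close to $s$ that $\sigma+\alpha/4>s$. The next lemma is a known weak-$L^1$ bound (compare \cite[Section 3]{AENSS}).

\begin{lemma}\label{L:Weak}
Fix $V$ and $D$, and let $X,Y$ be Hilbert--Schmidt operators from $\ell^2(\Z)$ to Hilbert spaces. The set of $E$ for which $\|XG_DY^*\|>R\|X\|_2\|Y\|_2$ has measure at most $4/R$.
\end{lemma}

\begin{proof}
Assume $\|X\|_2=\|Y\|_2=1$, and let $Zf=(Xf,Yf)$ for $f\in\ell^2(D)$. At such an energy, $ZG_DZ^*$ has an eigenvector $e$ whose eigenvalue satisfies $|\mu|>R$. Then $G_DZ^*e$ is an eigenvector of $H_D-\mu^{-1}Z^*Z$ with eigenvalue $E$. So, for some $j$, $E$ lies between the $j$-th eigenvalues of $H_D-Z^*Z/R$ and $H_D+Z^*Z/R$. These intervals have total length $2\,\mathrm{Tr}(Z^*Z)/R\le4/R$.
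\end{proof}

\begin{lemma}\label{L:Cross}
Let $a,b,c$ be cuts with $a+2\ell\le c\le b-2\ell$ and $I=I(c,\ell)\subset D$. Fix $V$ and $R\ge1$. Outside a set of energies of measure at most $C/R$,
\[
\|\Gamma_aG_D\Gamma_b^*\|\le CR^2\big(\ell^{-\alpha}+\Theta(Q)^2\big)
\]
for $Q=G_I$, and also for every local inverse $Q$ on $I$ with $\|Q\|\le R$.
\end{lemma}

\begin{proof}
By \eqref{E:Cut} and \eqref{E:Loc}, with $e\in\{a,b\}$,
\begin{align*}
\|\Gamma_aG_D\Gamma_b^*\|&\le\|\Gamma_a\chi_cG_D\Gamma_b^*\|+\|\Gamma_aG_D(1-\chi_c)\Gamma_b^*\|+\|\Gamma_cG_D\Gamma_a^*\|\,\|\Gamma_cG_D\Gamma_b^*\|,\\
\|\Gamma_cG_D\Gamma_e^*\|&\le\|\Gamma_c(1-1_I)G_D\Gamma_e^*\|+\|\Gamma_cQ1_I\Gamma_e^*\|+\Theta(Q)\max_\pm\|\Gamma_{c\pm\ell}G_D\Gamma_e^*\|.
\end{align*}
By Lemmas \ref{L:Gamma} and \ref{L:Weak}, outside such a set the first two terms on each line are at most $CR\ell^{-\alpha}$, and the maximum is at most $CR$.
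\end{proof}

Write $\Theta_\ell(c)=\Theta(G_{I(c,\ell)})$. Its law does not depend on $c$, and it involves only the potentials in $I(c,\ell)$.

\begin{lemma}\label{L:MSA}
Every compact interval $J$ has subsets $\calE$, with $J\setminus\calE$ of arbitrarily small measure, such that for some $L_0$ and $C$, with $L_n=6^nL_0$,
\[
\PP\big(\Theta_{L_n}>CL_n^{-\alpha/2}\big)\le CL_n^{-\alpha/12},\qquad E\in\calE,\ n\ge0.
\]
\end{lemma}

\begin{proof}
We first show that $\Theta_L\to0$ in measure as a function of $(E,V)$, $E\in J$. By compactness, we may restrict to $|E-E_0|\le\gamma$. Fix $\ell$ and $R\ge1\vee\gamma^{-1}$. With probability tending to $1$ as $L\to\infty$, each half of $I(c,L)$ contains an $\ell$-mirror at distance at least $2\ell$ from its ends. For such $V$, Lemmas \ref{L:Mirror} and \ref{L:Cross} give $\Theta_L(c)\le CR^2(\ell^{-\alpha}+\vartheta_\ell^2)$ outside a set of energies of measure $C/R$. Let $L$, then $\ell$, then $R$ tend to infinity.

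For small $\epsilon>0$, put $\epsilon_n=\epsilon\,6^{-n\alpha/2}$ and $p_n(E)=\PP(\Theta_{L_n}>\epsilon_n)$. Choose $L_0$ with $L_0^{-\alpha}\le\epsilon^2$ and $\int_Jp_0\le\epsilon^{1/3}$. Then $L_n^{-\alpha}\le\epsilon_n^2$ for all $n$.

Suppose that, for each sign, $\Theta_{L_n}\le\epsilon_n$ at one of the two cuts $c\pm2L_n$, $c\pm4L_n$. Apply Lemma \ref{L:Cross} with $D=I(c,L_{n+1})$ and $R=\epsilon_n^{-1/3}$ at these four cuts. Unless $E$ lies in one of the four exceptional sets,
\[
\Theta_{L_{n+1}}(c)\le C\epsilon_n^{4/3}\le\epsilon_{n+1}.
\]
The four intervals of radius $L_n$ are disjoint. By independence and Fubini's theorem,
\[
p_{n+1}\le2p_n^2+q_n,\qquad\int_Jq_n\le C\epsilon_n^{1/3},
\]
where $q_n(E)$ is the probability that $E$ is exceptional. Let $\calE$ be the subset of $J$ where $p_0\le\epsilon^{1/6}$ and $q_n\le\frac12\epsilon_{n+1}^{1/6}$ for all $n$. By Markov's inequality, $|J\setminus\calE|\le C\epsilon^{1/6}$. If $\epsilon$ is small, then $p_n\le\epsilon_n^{1/6}$ on $\calE$, by induction.
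\end{proof}

Fix such a set $\calE$, and let $\nu=1_{\calE}\,\ud E\otimes\PP$. Consider functions $Z(E,V)$ and numbers $z$ which depend on a scale $L\ge1$ and on other parameters. We write $Z\prec z$ if, for each $\epsilon>0$, there are $C,\eta>0$ such that
\[
\nu(|Z|>L^\epsilon z)\le CL^{-\eta}
\]
for all $L$ and all values of the other parameters, including $\Lambda$. This relation is preserved by products and by sums of $O(\log L)$ terms. For deterministic $X$ and $Y$, Lemma \ref{L:Weak} gives
\begin{equation}\label{E:Apriori}
\|XG_\Lambda Y^*\|\prec\|X\|_2\|Y\|_2.
\end{equation}

\begin{lemma}\label{L:TwoCuts}
For cuts with $0<|a-b|\le2L$, we have $\|\Gamma_aG_\Lambda\Gamma_b^*\|\prec|a-b|^{-\alpha}$.
\end{lemma}

\begin{proof}
Let $d=|a-b|$, fix $\epsilon$, and let $L$ be large. If $d^\alpha\le L^{\epsilon/2}$, use \eqref{E:Apriori}. If $a$ is at distance at least $d/3$ from $\Lambda$, use \eqref{E:Apriori} with $X=\Gamma_a1_\Lambda$, and similarly for $b$. In the remaining case, $\Lambda$ contains the middle third of the segment between $a$ and $b$. Take a cut $c$ nearest to the midpoint, and $n$ with $d/100<L_n\le d/10$. Apply Lemma \ref{L:Cross} with $\ell=L_n$ and $R=L^{\epsilon/3}$, and then Lemma \ref{L:MSA}. The norm is at most $CL^{2\epsilon/3}d^{-\alpha}$ outside a set of measure $C(L^{-\epsilon/3}+d^{-\alpha/12})\le CL^{-\epsilon/24}$.
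\end{proof}

The next lemma takes the place of Proposition \ref{P:K}. Each iteration improves the decay, until the contribution of a single jump dominates. For $j\ge0$, let
\[
\Pi_j=1_{\{|y|\ge2^j\}},\qquad B_j=\{2^j\le|y|<2^{j+1}\},\qquad r_j=2^j-\tfrac12,
\]
and let $B_{-1}=\{0\}$.

\begin{lemma}\label{L:Boot}
Let $\phi$ be a deterministic unit vector with $\Pi_k\phi=0$. Then
\begin{align}
\|\Gamma_cG_\Lambda\phi\|&\prec(2^k/|c|)^{\sigma/2},&&r_k\le|c|\le L,\label{E:B1}\\
\|\Gamma_c\Pi_iG_\Lambda\delta_0\|&\prec|c|^{-\sigma/2}2^{-i\alpha},&&2^{i+2}\le|c|\le L,\label{E:B2}\\
\textstyle\sum_{y\in B_j}(G_\Lambda\phi)(y)&\prec2^{k/2}2^{-(j-k)\alpha},&&j\ge k,\ L=2^j,\label{E:B3}\\
\|1_{B_j}G_\Lambda\delta_0\|&\prec2^{j(1-\sigma)},&&j\ge1,\ L=2^j.\label{E:B4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{E:Cut},
\begin{equation}\label{E:Pi}
\Pi_jG_\Lambda=G_\Lambda\Pi_j+G_\Lambda(T_{r_j}-T_{-r_j})G_\Lambda.
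\end{equation}
So $f=G_\Lambda\phi$ satisfies, for $j\ge k$ and any $X$,
\begin{equation}\label{E:Step}
\|X\Pi_jf\|\le\sum_\pm\|XG_\Lambda\Gamma^*_{\pm r_j}\|\,\|\Gamma_{\pm r_j}f\|.
\end{equation}

Suppose that \eqref{E:B1} holds with an exponent $\kappa$ in place of $\sigma/2$. By \eqref{E:Apriori}, this is so for $\kappa=0$, and it is so for every exponent when $|c|<2^{k+2}$. For larger $|c|$, choose $n$ with $|c|/4<2^n\le|c|/2$, and write
\[
f=(1-\Pi_k)f+\sum_{k\le j<n}1_{B_j}f+\Pi_nf.
\]
We have $\|\Gamma_c\delta_y\|\le C|c|^{-\sigma/2}$ for $|y|<2^n$. Use \eqref{E:Apriori} for the first term, \eqref{E:Step} and \eqref{E:Apriori} with $X=\Gamma_c1_{B_j}$ for the middle terms, and \eqref{E:Step} and Lemma \ref{L:TwoCuts} for the last:
\begin{gather*}
\|\Gamma_c(1-\Pi_k)f\|\prec|c|^{-\sigma/2}2^{k/2},\qquad\|\Gamma_c1_{B_j}f\|\prec|c|^{-\sigma/2}2^{j/2}2^{(k-j)\kappa},\\
\|\Gamma_c\Pi_nf\|\prec|c|^{-\alpha}2^{(k-n)\kappa}.
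\end{gather*}
The middle bound is monotone in $j$, and $\sigma/2=1/2+\alpha$. It is therefore at most the sum of the other two. Thus \eqref{E:B1} holds with exponent $(\kappa+\alpha)\wedge(\sigma/2)$, and finitely many repetitions prove \eqref{E:B1}. The last two bounds, with $k=0$ and $\kappa=\sigma/2$, give \eqref{E:B2}.

For \eqref{E:B3}, let $X$ in \eqref{E:Step} be summation over $B_j$, so that $\|X\|_2=2^{(j+1)/2}$. For \eqref{E:B4}, note that \eqref{E:Pi}, \eqref{E:Apriori} and Lemma \ref{L:TwoCuts} give $\|1_{B_j}G_\Lambda\Gamma^*_{\pm r_{j-1}}\|\prec2^{j/2-j\alpha}$. Insert this and \eqref{E:B1} into \eqref{E:Step} at index $j-1$, with $X=1_{B_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Green} (2)]
By \eqref{E:B4} for large $j$, and Lemma \ref{L:Weak} for the finitely many other $j$, the family $\|\jb\cdot^{\alpha}G_\Lambda\delta_0\|$ is tight. By Lemma \ref{L:Limit}, $G\delta_x$ exists $\nu$-a.e. Moreover, our bounds on $\|XG_\Lambda\phi\|$, with $X$ bounded and $\phi$ finitely supported, pass to $G$.

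\emph{Property (i).} By \eqref{E:B3}, \eqref{E:B4} and the Borel--Cantelli lemma, $m_0$ exists and $G(x,0)=O(\jb x^{1-\sigma+\epsilon})$ a.e. By translation, all $m_x$ exist.

\emph{Property (ii).} For $j,k\ge-1$, let $a_{jk}=\sum_{z\in B_j}\sum_{y\in B_k}G(z,y)(H-E)(y,0)$. We have $\|1_{B_k}(H-E)\delta_0\|\le C2^{k(1/2-\sigma)}$. This vector is deterministic for $k\ge0$, and is a bounded multiple of $\delta_0$ for $k=-1$. Use \eqref{E:B3} if $j>k$, and \eqref{E:Apriori} otherwise. This gives $a_{jk}\prec L^{-\alpha}$ with $L=2^{j\vee k\vee0}$. Hence $\sum|a_{jk}|<\infty$ a.e. Now $\sum_ka_{jk}=1_{\{j=-1\}}$, while $\sum_ja_{jk}=\sum_{y\in B_k}(H-E)(0,y)m_y$. Property (ii) follows.

\emph{Property (iii).} We treat large positive $x$; negative $x$ are handled in the same way. Put $L=x$. Choose a cut $c$ nearest to $x/2$, and $i$ with $2^i\le x^{1/4}<2^{i+1}$. For $z\in\{0,x\}$, let $f_z=1_{\{|y-z|<2^i\}}G\delta_z$, and let $\bar f_z$ be the sum of its entries. By \eqref{E:Wronsk}, \eqref{E:B1} and \eqref{E:B2},
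\[
G(x,0)+\langle f_0,T_cf_x\rangle\prec x^{-\sigma-\alpha/4}.
\]
We have $\langle f_0,T_cf_x\rangle=\sum_{u,v}f_0(u)t(v-u)f_x(v)$, and in this sum $t(v-u)/t(x)=1+O(x^{-3/4})$. By \eqref{E:Apriori}, $\|f_z\|_1\le2^{(i+1)/2}\|f_z\|\prec x^{1/4}$. Since $\sigma+\alpha/4>s$, there is $\kappa>0$ with
\[
G(x,0)/t(x)+\bar f_0\bar f_x\prec x^{-\kappa},\qquad\bar f_x-m_x\prec x^{-\kappa}.
\]
The second bound comes from \eqref{E:B3} and a union bound over $j\ge i$.

If $Z_x\prec x^{-\kappa}$, then $\sum_xx^{-1}1_{\{|Z_x|>x^{-\kappa/2}\}}$ is $\nu$-integrable. By Kronecker's lemma, $Z_x\to0$ in density a.e. Also $\bar f_0\to m_0$ a.e., so $(\bar f_0-m_0)m_x\to0$ in density by the ergodic theorem. This proves (iii).

Countably many sets $\calE$ cover $\R$ up to a null set. Finally, let $\sigma\uparrow s$ along a sequence to obtain the bound in (i), and use Fubini's theorem.
\end{proof}

\subsection{The amplitude does not vanish}

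\begin{proof}[Proof of Theorem \ref{T:Green} (3)]
Fix $y$, and replace $V_y$ by an independent copy $V_y'=V_y+v$. Primes refer to the new potential. Since $(H-E)G'\delta_0=\delta_0-vG'(y,0)\delta_y$, we have $G'\delta_0=G\delta_0-vG'(y,0)G\delta_y$. Evaluate this at $y$, and also sum it. Almost surely,
\begin{equation}\label{E:Resample}
m_0'=m_0-\frac{v\,G(y,0)\,m_y}{1+v\,G(y,y)}.
\end{equation}
Given $V$, the right-hand side either vanishes identically in $v$ or has at most one zero. Since $v$ has a conditional density, $m_0'=0$ a.s.\ implies $m_0=0$. By symmetry, the two events coincide a.s.

The event $\{m_0=0\}$ is thus a.s.\ unchanged when finitely many potentials are resampled. It is then independent of every finite set of potentials, so its probability is $0$ or $1$. In the second case, stationarity gives $m_y=0$ for all $y$, which contradicts property (ii).
\end{proof}

\section{Proofs of Theorems \ref{T:Tails} and \ref{T:Dyn}}\label{S:Tails}

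\begin{proof}[Proof of Theorem \ref{T:Tails}]
Put $\Sigma=V_0-1/G(0,0)$, with $\Sigma=\infty$ if $G(0,0)=0$. Call a pair $(E,V)$ \emph{typical} if the following hold:
\begin{itemize}
\item $E$ is regular, properties (i)--(iii) hold for $V$, and $m_0\ne0$;
\item the empirical distribution of $(m_x)_{|x|\le N}$ converges to the law of $m_0(E)$;
\item either $\Sigma(E,V)\notin\calS$, or $\PP(\Sigma(E,\cdot)\in\calS)>0$.
\end{itemize}
By Theorem \ref{T:Green} and the ergodic theorem, for a.e.\ $E$ the pair is a.s.\ typical.

Let $V'$ be $V$ with $V_0$ resampled. By Fubini's theorem, the set $Z$ of energies for which $(E,V')$ is not typical is a.s.\ null. Given $V'$, we have $H=H'+v1_{\{0\}}$, where $v=V_0-V_0'$ has a density. By (B), the spectral measure of $\delta_0$ for $H$ is a.s.\ pure point and does not charge $Z$. Translation gives pure point spectral measures for all $\delta_x$, so the eigenfunctions span $\ell^2(\Z)$.

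Let $H\psi=E\psi$ with $\psi(0)\ne0$. Then $E\notin Z$. Since $(H'-E)\psi=-v\psi(0)\delta_0$,
\begin{equation}\label{E:Psi}
\psi=-v\,\psi(0)\,G'\delta_0.
\end{equation}
Property (i) gives (1). Moreover, $\bar\psi=-v\psi(0)m_0'\ne0$, and by (iii),
\[
\psi(x)/t(x)+\bar\psi\,m_x'\longrightarrow0\qquad\text{in density}.
\]
Together with Theorem \ref{T:Green} (3), this proves (2).

Evaluating \eqref{E:Psi} at $0$ gives $\Sigma(E,V')=V_0\in\calS$. Hence $\PP(\Sigma(E,\cdot)\in\calS)>0$. For any fixed regular energy with this property, \eqref{E:Resample} with $y=0$ shows that $m_0$ has the same law as
\[
\frac{m_0}{G(0,0)\,(V_0'-\Sigma)},
\]
read as $m_0$ when $G(0,0)=0$. On $\{\Sigma\in\calS\}$, the independent variable $V_0'$ falls in every neighbourhood of $\Sigma$ with positive probability. So the law of $m_0$ has unbounded support, and (3) follows from (2).

An arbitrary eigenfunction is nonzero at some site $y$. The same argument applies with $y$ as the origin, and the conclusions are unchanged because $t(x-y)/t(x)\to1$.
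\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Dyn}]
As $\Lambda\uparrow\Z$, $e^{-i\tau H_\Lambda}\delta_0\to e^{-i\tau H}\delta_0$ for every $\tau$. The upper bound follows from (C), \eqref{E:Mom} and Fatou's lemma.

For the lower bound, $|H(x,y)|\le Cg(x-y)$ and $g*g\le Cg$, so $|H^n(x,0)|\le C^ng(x)$ for $n\ge1$. For large $|x|$ and $0<\tau\le1$, the exponential series gives
\[
|e^{-i\tau H}(x,0)+i\tau\,t(x)|\le C\tau^2|t(x)|.
\]
It remains to take $\tau$ small and fixed.
\end{proof}

\end{document}
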